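\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\I}{\mathbb I}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\h}{\mathfrak h}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Diffusion of Correlated Markov Quantum Walks\\ by Positivity}
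\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider quantum walks on $\Z^d$ whose coin matrices are periodic in space and driven by a stationary Markov chain in time. Hamza and Joye proved that the averaged position distribution has a deterministic drift and converges, in the diffusive scaling, to a mixture of Gaussians. We give a short proof of their theorem, including locally uniform convergence of the characteristic function at complex arguments and convergence of moments. It rests on one linear equation, the monotonicity of a transfer operator and the Cauchy--Schwarz inequality, and uses no perturbation theory of eigenvalues. The proof gives a rate of convergence and does not need the part of the original hypothesis that excludes eigenvalues of modulus one other than $1$.
\end{abstract}

\section{Introduction}

A quantum walk moves a particle on a lattice by alternating a unitary rotation of its internal state, the {\it coin}, with a jump determined by that state. A fixed coin typically produces ballistic spreading. Coins that fluctuate in time typically produce diffusion after averaging.

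In the model of Hamza and Joye \cite{HJ}, the coin at site $x$ and time $n$ is $\sigma_x(\omega(n))$, where $\omega$ is a finite Markov chain and $\sigma$ is an action of $\Z^d$ by symmetries of the chain. Let $\Phi_n$ be the characteristic function of the averaged position $X_n$. Their main theorem, \cite[Theorem 4.1]{HJ}, says that under a spectral hypothesis, Assumption {\bf S},
\[
e^{-i[tn]\,y\cdot\bar r/\sqrt n}\,\Phi_{[tn]}(y/\sqrt n)\longrightarrow\int e^{-\frac t2 y\cdot\D(p)y}\,d\tilde p
\]
locally uniformly in $t>0$ and $y\in\C^d$. Here $\bar r$ is the mean jump and $\D(p)$ is a diffusion matrix depending on a quasi-momentum $p$. The theorem also gives the ballistic limit and the asymptotics of the first two moments. We reprove all of this in Theorem \ref{main}.

\medskip

The proof in \cite{HJ} follows the line of \cite{P,KS,HKS,J}. It establishes a Feynman--Kac formula on a doubled lattice, decomposes the resulting operator into fibers, and isolates a leading eigenvalue by analytic perturbation theory. A separate symmetry argument shows that $\D(p)$ is real, and the limits are then taken as in \cite{J}. For translation invariant walks, Ahlbrecht, Vogts, Werner and Werner \cite{AVWW} apply perturbation theory in the more economical Heisenberg picture. We borrow that picture from them, together with the device of treating a periodicity cell as an internal degree of freedom.

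For real $y$ there are known shortcuts, because the transfer operator is a contraction. One may then follow a single perturbed eigenvector, as in \cite{ACM}, or use a second order limit theorem for contractions, as in \cite[Theorem 2]{G}. For complex $y$ contractivity is lost. The obvious bound on the $n$-th power of the transfer operator is $e^{c\sqrt n}$, and \cite{HJ} overcomes this through the spectral decomposition and its gap.

\medskip

Our argument replaces that analysis by three elementary steps.
\begin{enumerate}
\item A single Poisson equation yields an approximate eigenvector $u$ close to the identity.
\item We split the Fourier variable evenly between bra and ket, as in a Wigner transform. At imaginary arguments the transfer operator then preserves the order of matrices, so $u$ itself bounds its powers. The same splitting shows that $\D(p)$ is real.
\item Cauchy--Schwarz extends the bound to complex arguments, and a telescoping sum concludes.
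\end{enumerate}
These steps fill Section \ref{core}. The individual tools are classical. Approximate eigenvectors are the perturbed test functions of Kurtz \cite{K} and Papanicolaou \cite{Pa}. The Poisson equation was used for central limit theorems by Gordin and Lif\v sic \cite{GL} and, for open quantum walks, in \cite{AGS}. Bounding the powers of a positive map by a positive test vector is the Collatz--Wielandt argument. Positivity of tilted quantum channels is exploited, through Perron--Frobenius theory, in \cite{HMO,CP}, and the central limit theorems of \cite{AGS,CP} already allow periodic channels. The contribution here is the combination, in which the approximate eigenvector supplies its own stability estimate.

\medskip

No result of \cite{HJ} or \cite{J} is used. Beyond linear algebra, calculus and Fourier series, the main theorem needs only Weierstrass' theorem on limits of analytic functions and L\'evy's continuity theorem. Section \ref{compare} checks that Assumption {\bf S} implies our hypothesis. It also identifies the diffusion matrix, whose definition in \cite{HJ} needs a centering term when $\bar r\neq0$. We then treat general initial states and the generating function for moderate deviations, and end with an example where Assumption {\bf S} fails. The large deviations results of \cite{HJ} are not revisited.

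\section{General Setup}

Let $\cH=\C^{2d}\otimes l^2(\Z^d)$, and let $P_\tau$, $\tau\in I_\pm=\{\pm1,\dots,\pm d\}$, be the projectors onto the canonical basis vectors of $\C^{2d}$. Fix a jump function $r:I_\pm\to\Z^d$ and put
\[
\bar r=\frac1{2d}\sum_\tau r(\tau),\qquad V=\sum_\tau (r(\tau)-\bar r)P_\tau .
\]
Thus $V=(V_1,\dots,V_d)$ consists of commuting self-adjoint matrices of trace zero. The product $k\cdot x=\sum_jk_jx_j$ is bilinear, also for complex vectors.

\medskip\noindent
{\bf Assumption C:} $\Omega$ is a finite set of unitary matrices on $\C^{2d}$, and $\{\omega(n)\}_{n\ge0}$ is a Markov chain on $\Omega$ with transition matrix $\P$, started from a stationary law $\pi$. The group $\Z^d$ acts on $\Omega$ by bijections $\sigma_x$ with $\pi(\sigma_x\eta)=\pi(\eta)$ and $\P(\sigma_x\eta,\sigma_x\zeta)=\P(\eta,\zeta)$.

\medskip
This is assumed throughout. Discarding states that are never visited, we take $\pi>0$. The evolution is $U(n,0)=U_{\omega(n)}\cdots U_{\omega(1)}$, where
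\begin{equation}\label{U}
U_\eta=\sum_{x}\sum_{\tau}P_\tau\,\sigma_x(\eta)\otimes|x+r(\tau)\ket\bra x| .
\end{equation}
For a normalized initial vector $\psi$, let $X_n$ have the law $w_x(n)=\E\|(U(n,0)\psi)(x)\|^2$, and set $\Phi_n^\psi(k)=\sum_xe^{ik\cdot x}w_x(n)$. For a density matrix $\rho_0=\sum_l|\psi_l\ket\bra\psi_l|$, the quantities $w_x(n)$ and $\Phi_n^{\rho_0}$ are obtained by summing over $l$.

The coins are periodic under $\Gamma=\{x:\sigma_x=\mathrm{Id}\}$, and $G=\Z^d/\Gamma$ is finite. Let $\Gamma^*$ be the dual lattice, and let $\T^d_\Gamma$ be a fundamental cell of $2\pi\Gamma^*$ with normalized Lebesgue measure $d\tilde p$. Reading (\ref{U}) with $x\in G$ defines a unitary $U^G_\eta$ on the finite dimensional space $\h=\C^{2d}\otimes l^2(G)$. For $z\in\C^d$ and finitely supported $\psi$, define
\begin{gather*}
\hat\psi(z)=\sum_{x\in\Z^d}e^{iz\cdot x}\,\psi(x)\otimes|x+\Gamma\ket\in\h,\\
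W_\eta(z)=e^{iz\cdot V}U^G_\eta,\qquad W(n,z)=W_{\omega(n)}(z)\cdots W_{\omega(1)}(z).
\end{gather*}
By (\ref{U}), $\widehat{U_\eta\psi}(z)=e^{iz\cdot\bar r}W_\eta(z)\hat\psi(z)$, so that
\begin{equation}\label{bloch}
\widehat{U(n,0)\psi}(z)=e^{inz\cdot\bar r}\,W(n,z)\hat\psi(z).
\end{equation}
Since $\int_{\T^d_\Gamma} e^{ip\cdot x}d\tilde p=\delta_{x,0}$ for $x\in\Gamma$, we also have, for $k\in\C^d$,
\begin{equation}\label{pars}
\sum_xe^{ik\cdot x}\|\psi(x)\|^2=\int_{\T^d_\Gamma}\bra\hat\psi(p-\bar k/2)\,|\,\hat\psi(p+k/2)\ket\,d\tilde p .
\end{equation}

\section{Averaged Dynamics}

\subsection{Transfer operator}

Let $\cA$ be the algebra of functions from $\Omega$ to the operators on $\h$, with pointwise adjoint and order, unit $\I$, and
\[
\|A\|=\max_\eta\|A(\eta)\|,\qquad \tr A=\frac1{\dim\h}\sum_\eta\pi(\eta)\Tr A(\eta).
\]
We view $V_j$ as a constant element of $\cA$. For $k\in\C^d$ and $p\in\R^d$, set
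\begin{equation}\label{T}
(T_{k,p}A)(\eta)=\sum_\zeta\P(\eta,\zeta)\,W_\zeta(p-\bar k/2)^*A(\zeta)\,W_\zeta(p+k/2),\qquad L_p=T_{0,p}.
\end{equation}
If $\E_\eta$ denotes expectation given $\omega(0)=\eta$, the Markov property gives
\begin{equation}\label{Tn}
(T^n_{k,p}A)(\eta)=\E_\eta\big[W(n,p-\bar k/2)^*A(\omega(n))\,W(n,p+k/2)\big].
\end{equation}
Apply (\ref{pars}) to $U(n,0)\psi$, insert (\ref{bloch}) and average. The result is
\begin{equation}\label{FK}
e^{-ink\cdot\bar r}\Phi^\psi_n(k)=\sum_\eta\pi(\eta)\int_{\T^d_\Gamma}\big\bra\hat\psi(p-\bar k/2)\,\big|\,(T_{k,p}^n\I)(\eta)\,\hat\psi(p+k/2)\big\ket\,d\tilde p .
\end{equation}

Let $\cI$ be the smallest subspace of $\cA$ that contains $\I$ and is invariant under all the $T_{k,p}$. We record three properties.
\begin{itemize}
\item[(T1)] $T_{k,p}A=L_p(e^{ik\cdot V/2}Ae^{ik\cdot V/2})$, and this extends to an entire function of $(k,p)$. By unitarity and stationarity, $L_p\I=\I$ and $\tr L_pA=\tr A$.
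\item[(T2)] $(T_{k,p}A)^*=T_{-\bar k,p}A^*$, so $\cI$ is closed under adjoints. For $k\in i\R^d$ the two arguments of $W_\zeta$ in (\ref{T}) coincide, so $T_{k,p}$ preserves adjoints and order.
\item[(T3)] Let $\gamma\in2\pi\Gamma^*$ and let $Z$ be multiplication by $e^{i\gamma\cdot x}$ on $\h$. Then $W_\eta(z+\gamma)=e^{-i\gamma\cdot\bar r}ZW_\eta(z)Z^*$, whence $T_{k,p+\gamma}(ZAZ^*)=Z(T_{k,p}A)Z^*$ and $Z\cI Z^*=\cI$. In particular, $T_{k,p}$ is $2\pi\Z^d$-periodic in $p$.
\end{itemize}

\noindent
{\bf Assumption E:} For every $p\in\T^d_\Gamma$, the only fixed points of $L_p$ in $\cI$ are the multiples of $\I$.

\medskip
By (T3), this then holds for all $p\in\R^d$. It follows from Assumption {\bf S} of \cite{HJ}, see Lemma \ref{SE}.

\subsection{Poisson equation and positivity}\label{core}

Below, $c$ denotes constants that may change from line to line. They, and the constants implicit in $O(\cdot)$, do not depend on $k$, $p$ or $n$.

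\begin{lem}\label{poisson}
Assume {\bf E}. There exist $\kappa>0$ and real symmetric matrices $\D(p)$, analytic and $2\pi\Gamma^*$-periodic in $p\in\R^d$, with the following property. For all $k\in\C^d$ with $|k|\le\kappa$ and all $p\in\R^d$, there is $u\in\cI$, self-adjoint if $k\in i\R^d$, such that
\begin{equation}\label{quasi}
u=\I+O(|k|),\qquad T_{k,p}u=\mu u+O(|k|^3),\qquad\text{where }\ \mu=e^{-\frac12k\cdot\D(p)k}.
\end{equation}
\end{lem}

\begin{proof}
Let $QA=A-(\tr A)\I$. Suppose $A\in\cI$ and $A=QL_pA$. Then $\tr L_pA=\tr A=0$, so $A=L_pA$, and {\bf E} forces $A=0$. Hence $1-QL_p$ is invertible on $\cI$. By continuity and periodicity in $p$, so is $1-QT_{k,p}$ for $|k|\le\kappa$, with $\kappa>0$ independent of $p$. Define
\[
u=(1-QT_{k,p})^{-1}\I\in\cI .
\]
This function is analytic in $(k,p)$, periodic in $p$, and equal to $\I$ at $k=0$. Its defining equation implies $\tr u=1$ and, by (T1), can be written as the Poisson equation
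\begin{equation}\label{peq}
T_{k,p}u=u+q\,\I,\qquad q=\tr(T_{k,p}u)-1=\tr\big((e^{ik\cdot V}-\I)u\big).
\end{equation}
As $\tr V=0$ and $u=\I+O(|k|)$, we have $q=O(|k|^2)$. Define the symmetric matrix $\D(p)$ by $q=-\frac12k\cdot\D(p)k+O(|k|^3)$. Then
\[
T_{k,p}u=(1+q)u+q(\I-u)=\mu u+O(|k|^3).
\]
For $k\in i\R^d$, (T2) shows that $u^*$ solves the same equation as $u$. So $u=u^*$, and $q$ is real by (\ref{peq}). Therefore $\D(p)$ is real. Finally, by (T3), replacing $p$ by $p+\gamma$ replaces $u$ by $ZuZ^*$ and leaves $q$ unchanged.
\end{proof}

\begin{rem}
Write $u=\I+ik\cdot\chi+O(|k|^2)$. Expanding (\ref{peq}) gives
\begin{equation}\label{D}
\D_{ij}(p)=\tr\,(V_iV_j+V_i\chi_j+V_j\chi_i),
\end{equation}
where $\chi_j$ is the unique element of $\cI$ with $(1-L_p)\chi_j=L_pV_j$ and $\tr\chi_j=0$.
\end{rem}

\begin{prop}\label{est}
Assume {\bf E}. If $\kappa$ is small enough, then for all $k\in\C^d$ with $|k|\le\kappa$, all $p\in\R^d$ and all $n\ge0$,
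\begin{equation}\label{key}
\big\|T^n_{k,p}\I-e^{-\frac n2k\cdot\D(p)k}\,\I\big\|\le c\,(|k|+n|k|^3)\,e^{cn|k|^2}.
\end{equation}
\end{prop}

\begin{proof}
Write $T=T_{k,p}$ and first let $k\in i\R^d$. For small $\kappa$ we have $\frac12\I\le u\le\frac32\I$. The error $Tu-\mu u$ is self-adjoint, so it lies between $-c|k|^3u$ and $c|k|^3u$. Since $\mu$ is real and close to $1$,
\[
e^{-c|k|^3}\mu\,u\le Tu\le e^{c|k|^3}\mu\,u .
\]
As $T$ preserves order, these inequalities can be iterated. Using $\frac23u\le\I\le2u$, we get
\begin{equation}\label{order}
\tfrac13e^{-cn|k|^3}\mu^n\,\I\le T^n\I\le3e^{cn|k|^3}\mu^n\,\I\qquad(k\in i\R^d).
\end{equation}
Choose $p=\re z$ and $k=2i\im z$. By (\ref{Tn}), the upper bound yields
\begin{equation}\label{subg}
\E_\eta\|W(n,z)\phi\|^2\le3e^{cn|\im z|^2}\|\phi\|^2\qquad(\phi\in\h,\ |\im z|\le\kappa/2).
\end{equation}

Now let $k$ be complex. By (\ref{Tn}), the Cauchy--Schwarz inequality and (\ref{subg}), unit vectors $\phi,\phi'\in\h$ satisfy
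\[
|\bra\phi'|(T^nA)(\eta)\phi\ket|\le\|A\|\;\E_\eta\big[\|W(n,p-\bar k/2)\phi'\|\,\|W(n,p+k/2)\phi\|\big]\le3e^{cn|k|^2}\|A\|.
\]
Thus $\|T^n\|\le3e^{cn|k|^2}$, and also $|\mu|\le e^{c|k|^2}$. Inserting these bounds and (\ref{quasi}) in
\[
T^n\I-\mu^n\I=(T^n-\mu^n)(\I-u)+\sum_{j=0}^{n-1}\mu^{n-1-j}\,T^j(Tu-\mu u)
\]
gives (\ref{key}).
\end{proof}

\subsection{Relation to the spectral hypothesis}\label{compare}

This subsection only translates the notation of \cite{HJ} into ours. The hypothesis there concerns matrices $\widehat M(k,p)$, $(k,p)\in[0,2\pi)^d\times\T^d_\Gamma$, acting on functions $\Psi:G\times\Omega\to M_{2d}(\C)$. They are specified by their adjoints,
\begin{align*}
(\widehat M(k,p)^*\Psi)(x;\eta)=\sum_{\tau,\tau',\zeta}&\P(\eta,\zeta)\,e^{-ik\cdot r(\tau')}e^{-ip\cdot(r(\tau)-r(\tau'))}\\
&\times(\sigma_x\zeta)^*P_\tau\,\Psi\big(x+r(\tau)-r(\tau');\sigma_{r(\tau')}\zeta\big)\,P_{\tau'}\,\zeta .
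\end{align*}
Assumption {\bf S} requires, for each $p\in\T_\Gamma^d$, that $1$ be a simple eigenvalue of $\widehat M(0,p)$ and the only one of modulus one. A weaker variant in \cite{HJ} asks this only on the cyclic subspace generated from $\delta_0\otimes\mathrm{Id}$ by the $\widehat M(k,p)^*$. The next lemma covers both versions.

\begin{lem}\label{SE}
Let $\cJ$ be a subspace that contains $\delta_0\otimes\mathrm{Id}$ and is invariant under all the $\widehat M(k,p)^*$. If $1$ is a simple eigenvalue of $\widehat M(0,p)^*|_\cJ$ for every $p\in\T^d_\Gamma$, then {\bf E} holds.
\end{lem}

\begin{proof}
Let $J\Psi\in\cA$ have the kernel $(J\Psi)(\eta)(x,x')=\Psi(x-x';\sigma_{x'}\eta)$, $x,x'\in G$. The map $J$ is injective and sends $\delta_0\otimes\mathrm{Id}$ to $\I$. By (\ref{U}) and (\ref{T}), the kernel of $e^{-ik\cdot\bar r}(T_{-k,p-k/2}A)(\eta)$, for real $k$, is
\[
\sum_{\tau,\tau',\zeta}\P(\eta,\zeta)\,e^{-ip\cdot r(\tau)}e^{i(p-k)\cdot r(\tau')}(\sigma_x\zeta)^*P_\tau\,A(\zeta)\big(x+r(\tau),x'+r(\tau')\big)\,P_{\tau'}\,\sigma_{x'}\zeta .
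\]
Take $A=J\Psi$, sum over $\zeta'=\sigma_{x'}\zeta$ and use $\P(\eta,\zeta)=\P(\sigma_{x'}\eta,\zeta')$. The expression becomes $(\widehat M(k,p)^*\Psi)(x-x';\sigma_{x'}\eta)$, that is,
\begin{equation}\label{inter}
J\,\widehat M(k,p)^*=e^{-ik\cdot\bar r}\,T_{-k,\,p-k/2}\,J .
\end{equation}
So $J\cJ$ is invariant under $T_{k,p}$ for $(k,p)$ in a nonempty open subset of $\R^{2d}$, and by analyticity for all $(k,p)$. Hence $\cI\subset J\cJ$, and (\ref{inter}) at $k=0$ gives {\bf E}.
\end{proof}

\begin{rem}\label{center}
In \cite{HJ} the diffusion matrix is expressed through the eigenvalue $\lambda_1(k,p)$ of $\widehat M(k,p)$ issued from the simple eigenvalue $1$. By (\ref{inter}), for small real $k$, the number $e^{ik\cdot\bar r}\overline{\lambda_1(k,p)}$ is an eigenvalue of $T_{-k,p-k/2}$ on $J\cJ$, with a left eigenvector that tends to $\tr$ as $k\to0$. Applying this functional to (\ref{quasi}) at $(-k,p-k/2)$ gives
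\[
\ln\lambda_1(k,p)=ik\cdot\bar r-\tfrac12k\cdot\D(p)k+O(|k|^3).
\]
The formula in \cite[Section 3.2]{HJ} expands $\lambda_1$ rather than its logarithm, which produces $\D_{ij}(p)+\bar r_i\bar r_j$. The two agree when $\bar r=0$. Otherwise the theorem must be read with the centered matrix used here, as one sees from a constant jump function, for which $X_n=n\bar r$.
\end{rem}

\section{Diffusive Limit}

We begin with a walker that starts at the origin.

\begin{thm}\label{main}
Assume {\bf C}, and assume {\bf S} or merely {\bf E}. Let $\psi_0=\varphi_0\otimes|0\ket$ with $\|\varphi_0\|=1$. Then $\D(p)\ge0$ and, as $n\to\infty$, uniformly for $y$ in compact subsets of $\C^d$ and $t$ in compact subsets of $[0,\infty)$,
\begin{align}
\Phi^{\psi_0}_{[tn]}(y/n)&=e^{it\,y\cdot\bar r}+O(n^{-1}),\label{ball}\\
e^{-i[tn]\,y\cdot\bar r/\sqrt n}\,\Phi^{\psi_0}_{[tn]}(y/\sqrt n)&=\int_{\T^d_\Gamma}e^{-\frac t2y\cdot\D(p)y}\,d\tilde p+O(n^{-1/2}).\label{diff}
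\end{align}
The limits are entire functions of $(t,y)\in\C\times\C^d$. For $1\le i,j\le d$,
\begin{equation}\label{mom}
\frac{\E(X_n)}n\to\bar r,\qquad\frac{\E\big((X_n-n\bar r)_i(X_n-n\bar r)_j\big)}n\to\int_{\T^d_\Gamma}\D_{ij}(p)\,d\tilde p .
\end{equation}
Moreover, $(X_n-n\bar r)/\sqrt n$ converges in law to the mixture $\int\mathcal N(0,\D(p))\,d\tilde p$. In particular, it converges to $\mathcal N(0,\D)$ if $\D(p)=\D$ is constant.
\end{thm}

\begin{proof}
Here $\hat\psi_0$ is a constant unit vector, so (\ref{FK}) and (\ref{key}) give, for $|k|\le\kappa$ and $m\ge0$,
\[
\Big|e^{-imk\cdot\bar r}\Phi^{\psi_0}_m(k)-\int_{\T^d_\Gamma}e^{-\frac m2k\cdot\D(p)k}\,d\tilde p\Big|\le c\,(|k|+m|k|^3)\,e^{cm|k|^2}.
\]
Take $m=[tn]=tn+O(1)$. The choice $k=y/n$ yields (\ref{ball}), and $k=y/\sqrt n$ yields (\ref{diff}). The limits are entire because $\D$ is bounded.

For real $k$ the matrices $W$ in (\ref{Tn}) are unitary, so $\|T^n_{k,p}\I\|\le1$. With $k=y/\sqrt n$ and $n\to\infty$, (\ref{key}) gives $e^{-y\cdot\D(p)y/2}\le1$ for all real $y$. Thus $\D(p)\ge0$.

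The left sides of (\ref{ball}) and (\ref{diff}) are entire in $y$, so by Weierstrass' theorem their derivatives at $y=0$ converge. With $t=1$ this gives (\ref{mom}), and likewise the convergence of all higher moments. The convergence in law follows from (\ref{diff}) by L\'evy's continuity theorem.
\end{proof}

Since (\ref{key}) is an operator estimate, it also covers general initial states. By (\ref{pars}) with $k=0$, the map $\psi\mapsto\hat\psi$ extends to an isometry from $\cH$ into $L^2(\T^d_\Gamma,d\tilde p;\h)$. A density matrix $\rho_0=\sum_l|\psi_l\ket\bra\psi_l|$ therefore defines a probability density
\[
g(p)=\sum_l\|\hat\psi_l(p)\|^2 .
\]
If the kernel of $\rho_0$ is summable, then $g(p)=\sum_{x-x'\in\Gamma}e^{ip\cdot(x-x')}\Tr\rho_0(x,x')$, which is the weight appearing in \cite[Section 4]{HJ}. Let $X$ denote the position operator.

\begin{cor}
Assume {\bf C} and {\bf E}. Let $\rho_0$ be any density matrix and let $t\ge0$. Let $y\in\C^d$ be such that the series $\Phi_0^{\rho_0}(\epsilon y)$ converges absolutely for some $\epsilon>0$, which is automatic for real $y$. Then
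\[
\Phi^{\rho_0}_{[tn]}(y/n)\to e^{it\,y\cdot\bar r},\qquad
e^{-i[tn]\,y\cdot\bar r/\sqrt n}\,\Phi^{\rho_0}_{[tn]}(y/\sqrt n)\to\int_{\T^d_\Gamma}e^{-\frac t2y\cdot\D(p)y}g(p)\,d\tilde p .
\]
If $\sum_x|x|^2\Tr\rho_0(x,x)<\infty$, then (\ref{mom}) holds with $g(p)\,d\tilde p$ in place of $d\tilde p$.
\end{cor}

\begin{proof}
The two vectors in (\ref{FK}) are the transforms of $e^{-i\bar k\cdot X/2}\psi$ and $e^{ik\cdot X/2}\psi$. As $U(n,0)$ has finite range, both sides of (\ref{FK}) are continuous for the norm $\|e^{-\im k\cdot X/2}\psi\|$. The formula thus holds whenever this norm is finite. For $k=sy$ and $s\downarrow0$, dominated convergence gives
\[
\sum_l\|(e^{ik\cdot X/2}-1)\psi_l\|^2=\sum_x|e^{ik\cdot x/2}-1|^2\Tr\rho_0(x,x)\to0,
\]
and the same holds with $-\bar k$ in place of $k$. Summing (\ref{FK}) over $l$ and using (\ref{key}) proves the two limits. For a finitely supported vector they are locally uniform in $y\in\C^d$, so its moments converge as before.

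For the general moment statement, apply Cauchy's formula on a circle of radius $\kappa/(2\sqrt n)$ together with (\ref{subg}). This gives $\E\|\partial_{p_j}W(n,p)\phi\|^2\le cn\|\phi\|^2$. By (\ref{bloch}), for $n\ge1$,
\[
\frac1n\E\|(X-n\bar r)_jU(n,0)\psi\|^2=\frac1n\int_{\T^d_\Gamma}\E\big\|\partial_{p_j}\big(W(n,p)\hat\psi(p)\big)\big\|^2d\tilde p\le c\,\|(1+|X|)\psi\|^2,
\]
first for finitely supported $\psi$ and then, by truncation, whenever the right side is finite. In particular $\E(X_n)=n\bar r+O(\sqrt n)$. The second moments in (\ref{mom}) are thus quadratic forms in $\psi$ that are bounded, uniformly in $n$, for the norm $\|(1+|X|)\psi\|$. Their convergence to $\int\D_{ij}\|\hat\psi\|^2d\tilde p$ extends from finitely supported vectors by density, and to the sum over $l$ by dominated convergence.
\end{proof}

\section{Moderate Deviations}

The order bound (\ref{order}) also gives the limit on which \cite[Section 5]{HJ} is based. No positive definiteness of $\D(p)$ is needed, nor any condition on the maxima of $p\mapsto y\cdot\D(p)y$.

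\begin{prop}
In the setting of Theorem \ref{main}, let $a_n\to\infty$ and $a_n/n\to0$. For all $y\in\R^d$,
\[
\lim_{n\to\infty}\frac1{a_n}\ln\E\big(e^{\sqrt{a_n/n}\;y\cdot(X_n-n\bar r)}\big)=\frac12\max_p\,y\cdot\D(p)y=:\Lambda(y).
\]
\end{prop}

\begin{proof}
Take $k=-iy\sqrt{a_n/n}$, so that $n|k|^3=o(a_n)$. By (\ref{FK}) and (\ref{order}), the expectation equals $e^{o(a_n)}\int e^{a_ny\cdot\D(p)y/2}d\tilde p$. The claim follows from the continuity of $\D$.
\end{proof}

\begin{rem}
By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, the laws of $(X_n-n\bar r)/\sqrt{na_n}$ satisfy the large deviation upper bound with speed $a_n$ and rate $\Lambda^*(x)=\sup_y(x\cdot y-\Lambda(y))$. The same theorem gives the matching lower bound when $\Lambda$ is differentiable.
\end{rem}

\section{Example}

We finally show that {\bf E} is strictly weaker than both versions of {\bf S}. Let $d=1$, $r(\pm1)=\pm1$ and $\sigma_x=\mathrm{Id}$. With the Pauli matrices $s_1,s_3$, we have $V=s_3$. Let $H=(s_1+s_3)/\sqrt2$ and $\Omega=\{H,1,s_3\}$. From $H$ the chain moves to $1$ or $s_3$ with equal probabilities, and from either of these it returns to $H$. Thus $\pi=(\frac12,\frac14,\frac14)$.

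Write $(A,B)$ for the element of $\cA$ equal to $A$ at $H$ and to $B$ elsewhere. The pairs with $A\in\operatorname{span}\{1,s_3\}$ and $B\in\operatorname{span}\{1,s_1\}$ form an invariant subspace containing $\cI$, on which
\[
T_{k,p}(A,B)=\big(\tfrac12(\Tr B)\,e^{iks_3},\;He^{iks_3}AH\big).
\]
So $L_p$ exchanges $(1,0)$ and $(0,1)$, and maps $(s_3,0)\mapsto(0,s_1)\mapsto0$. Its eigenvalues on this subspace are $1,-1,0,0$, and {\bf E} holds. On the other hand, $L_p^2T_{k,p}^2\I=(\cos^2k,\cos2k)$. Hence the eigenvector $(1,-1)$, with eigenvalue $-1$, lies in $\cI$, and {\bf S} fails even on the cyclic subspace.

Here $L_pV=(s_3,s_1)$ and $\chi=(s_3,2s_1)$, so (\ref{D}) gives $\D(p)=2$. By Theorem \ref{main}, $X_n/\sqrt n$ converges in law to $\mathcal N(0,2)$.

\end{document}
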